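\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare$\bigskip}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\HP{{\mathbb H}P}

\title{Connected fixed point sets and\\ obstructions to positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Dessai's theorem that the first $(r+1)$ twisted Dirac indices in the elliptic genus vanish on a $Spin$-manifold of dimension $>12r-4$ with positive sectional curvature and symmetry rank $\geq 2r$. The proof finds an involution with connected fixed point manifold and shows by a dimension count that its normal Euler class is torsion. We also show that symmetry rank $\geq r+1$ suffices.
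\end{abstract}

\section{Introduction}\label{intro}
Index theory turns curvature conditions into restrictions on characteristic numbers. The basic example is Lichnerowicz's theorem \cite{Lic} that a closed $Spin$-manifold of positive scalar curvature has zero $\hat A$-genus. Dessai \cite{De} discovered that further indices vanish if the sectional curvature is positive and a torus acts isometrically, and that the rank of the torus need not grow with the dimension. The purpose of this paper is to give a short proof of his result.

The indices in question come from the elliptic genus (see \cite{HBJ}). For a closed oriented manifold $M$ of dimension $n$, the expansion of the normalized elliptic genus in the $\hat A$-cusp is
\begin{align*}
\Phi_0(M)&=q^{-n/8}\cdot \hat A\Bigl(M,\bigotimes_{j>0\text{ odd}}\Lambda_{-q^j}TM\otimes\bigotimes_{j>0\text{ even}}S_{q^j}TM\Bigr)\\
&=q^{-n/8}\cdot\bigl(\hat A(M)-\hat A(M,TM)\cdot q+\ldots\bigr),
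\end{align*}
where $\hat A(M,E)=\langle\hat{\mathcal A}(M)\cdot ch(E\otimes{\mathbb C}),[M]\rangle$. The coefficients are rational combinations of Pontrjagin numbers, so they are zero unless $4$ divides $n$. On a $Spin$-manifold they are indices of twisted Dirac operators.

From now on positive curvature means positive sectional curvature, on a manifold of dimension $\geq 2$. The symmetry rank is the rank of the isometry group.

\begin{theorem}[Dessai]\label{main}
Suppose a closed connected $Spin$-manifold $M$ with $\dim M>12r-4$ carries a positively curved metric of symmetry rank $\geq 2r$. Then the first $(r+1)$ coefficients of $\Phi_0(M)$ are zero.
\end{theorem}

\noindent
For $r=1$ this says that $\hat A(M)=\hat A(M,TM)=0$ if $\dim M>8$ and the symmetry rank is at least two.

Our proof has three steps. Let $r>0$ and suppose one of the coefficients is non-zero. First, the fixed point manifold $F$ of an involution in the torus is connected, of codimension $c\leq n/3$. Second, a dimension count gives $H^c(F;\F_2)=0$. Third, the Euler class of the normal bundle of $F$ is therefore torsion, and the self-intersection formula of Hirzebruch and Slodowy \cite{HS} gives $\Phi_0(M)=0$. With a little more work in the first step one needs only about half as much symmetry.

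\begin{theorem}\label{better}
The conclusion of Theorem \ref{main} also holds if the symmetry rank is $\geq r+1$.
\end{theorem}

\noindent
For $r=2$ this improvement is stated without proof in \cite{De}, Remarks 4.4. For $r\geq 3$ it appears to be new.

Let us compare the two proofs of Theorem \ref{main}. Both begin with \cite{HS} and Frankel's theorem, and both end with a vanishing Euler class. In between, Dessai puts the weight matrix of a covering torus into normal form and determines the binary code which it defines. He then controls the integral weights by an induction over the cyclic subgroups of order $2^s$, which rests on his vanishing theorem for cyclic actions \cite{Decy}. This yields a circle action with fixed point codimension two on a submanifold, to which he applies the classification of Grove and Searle \cite{GS}. He notes that Wilking's connectedness lemma can replace this last step.

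The proof below needs no normal form, no determination of the code, no induction, and neither \cite{Decy} nor \cite{GS}. In their place it uses Berger's fixed point theorem, the connectedness lemma and the dimension count. The longer route has the merit that its middle part also applies to cohomology projective spaces, about which we say nothing.

Two of our ingredients have direct predecessors. The linear algebra in the first step is taken from \cite{De} (Proposition 4.5 and the beginning of the proof of Claim 5.2), where connected fixed point manifolds already occur at an intermediate stage. The second step is essentially a special case of a result of Wilking (\cite{Wil}, Theorem 5.1). Both are proved in full below. Our observation is that, joined by Berger's theorem, they already prove Theorem \ref{main}.

Later work has taken other directions. Weisskopf \cite{We} showed that for symmetry rank $s$ either $M$ has $4$-periodic rational cohomology or the first $\min\{\lfloor n/16\rfloor+1,2^{s-3}\}$ coefficients vanish (see also \cite{AK1}). Amann and Kennard \cite{AK2} proved that the elliptic genus is constant in dimensions $12$ and $16$ for symmetry rank $3$ and $4$, respectively. These two results do not contain Theorem \ref{main}, and we are not aware of another proof of it. For a survey see \cite{Desur}.

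Sections \ref{geodesic} and \ref{rigidity} collect what we need about totally geodesic submanifolds and about the elliptic genus. Theorem \ref{main} is deduced in Section \ref{vanishing} from a lemma on involutions, which is proved in Section \ref{proof of lemma}. Section \ref{smaller} is only needed for Theorem \ref{better}.

\section{Totally geodesic submanifolds}\label{geodesic}
In this section $M$ is a closed connected positively curved manifold of dimension $n$. The fixed point components of a group of isometries are closed totally geodesic submanifolds. We use three standard theorems, due to Berger, Frankel and Wilking.

\begin{theorem}[\cite{Be}]\label{berger}
If $n$ is even then every isometric torus action on $M$ has a fixed point.\proofend
\end{theorem}

\begin{theorem}[\cite{Fr}]\label{frankel}
Two closed connected totally geodesic submanifolds of $M$ meet if their dimensions add up to at least $n$.\proofend
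\end{theorem}

\begin{theorem}[\cite{Wil}, Theorem 2.1]\label{wilking}
The inclusion of a closed connected totally geodesic submanifold of codimension $c$ into $M$ is $(n-2c+1)$-connected.\proofend
\end{theorem}

\noindent
The next statement is the dimension count mentioned in the introduction. For Wilking's more general result see \cite{Wil}, Theorem 5.1, or \cite{AK2}, Section 3.

\begin{proposition}\label{count}
Let $\sigma$ be an isometric involution of $M$ whose fixed point manifold $F$ is connected of codimension $c$, where $0<3c\leq n$. Then $H^c(F;\F_2)=0$.
\end{proposition}

\noindent
{\bf Proof:} All coefficients are in $\F_2$. Let $H^*_\sigma(X):=H^*(X\times_{\langle\sigma\rangle}S^\infty)$ denote Borel cohomology, a module over $H^*_\sigma(pt)=\F_2[t]$. Since $H^*_\sigma(F)=H^*(F)[t]$, the dimension of $H^i_\sigma(F)$ is the sum of the Betti numbers $b_0(F),\ldots,b_i(F)$. Thus it suffices to show
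$$\dim H^c_\sigma(F)\ \leq\ \dim H^{2c-1}_\sigma(M)\ \leq\ \dim H^{c-1}_\sigma(F).$$

By Theorem \ref{wilking} we have $H_i(M,F)=0$ for $i\leq n-2c+1$, in particular for $i\leq c+1$. The Serre spectral sequence gives $H^{c+1}_\sigma(M,F)=0$, so $H^c_\sigma(M)\to H^c_\sigma(F)$ is onto. Hence the image of $H^{2c-1}_\sigma(M)$ in $H^*(F)[t]$ contains $t^{c-1}\cdot H^c_\sigma(F)$. This proves the first inequality.

On $U:=M\setminus F$ the involution acts freely. By duality $H^i(U)\cong H_{n-i}(M,F)=0$ for $i\geq 2c-1$. The Gysin sequence of the double covering,
$$H^i(U)\longrightarrow H^i(U/\sigma)\overset{t}{\longrightarrow}H^{i+1}(U/\sigma),$$
shows that $t$ is injective for all these $i$. As the manifold $U/\sigma$ has no cohomology above degree $n$, we get $H^{2c-1}_\sigma(U)=H^{2c-1}(U/\sigma)=0$. So $H^{2c-1}_\sigma(M)$ is a quotient of $H^{2c-1}_\sigma(M,U)$, which is $H^{c-1}_\sigma(F)$ by the Thom isomorphism. This proves the second inequality.\proofend

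\section{Rigidity and involutions}\label{rigidity}
The rigidity theorem of Witten, Taubes and Bott--Taubes \cite{Wit,Ta,BT} enters only through the following result of Hirzebruch and Slodowy. It involves no curvature and is also the starting point of \cite{De}.

\begin{theorem}[\cite{HS}]\label{hs}
Let $S^1$ act smoothly on a closed connected $Spin$-manifold $M$ of dimension $n\equiv 0\bmod 4$, and let $\sigma\in S^1$ have order two.
\begin{enumerate}
\item $\Phi_0(M)=\sum_F\Phi_0(F\circ F)$, where $F$ runs over the components of $M^\sigma$ and $F\circ F$ is the transversal self-intersection with its natural orientation.
\item If one of the first $(r+1)$ coefficients of $\Phi_0(M)$ is non-zero, then all components of $M^\sigma$ have codimension divisible by $4$, and one of them has codimension $\leq 4r$.\proofend
\end{enumerate}
\end{theorem}

\noindent
The second part follows from the first by comparing exponents. Indeed, a component of codimension $c$ contributes an element of $q^{-n/8+c/4}\cdot\Q[[q]]$, and all codimensions are congruent modulo $4$ because $M$ is $Spin$ (see \cite{AH}).

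\section{Vanishing of the twisted indices}\label{vanishing}
In this section we deduce Theorem \ref{main} from the following lemma, whose proof is given in the next section.

\begin{lemma}[Main lemma]\label{mlemma}
Let $r>0$ and let $M$ be a closed connected positively curved $Spin$-manifold of dimension $n\geq 12r$, on which a torus $T$ of rank $2r$ acts effectively by isometries. If one of the first $(r+1)$ coefficients of $\Phi_0(M)$ is non-zero, then $T$ contains an involution $\sigma\neq 1$ such that $M^\sigma$ is connected of codimension $\leq 4r$.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{main}:} The case $r=0$ is Lichnerowicz's theorem. Let $r>0$ and suppose that one of the first $(r+1)$ coefficients is non-zero. Then $4$ divides $n=\dim M$, so $n\geq 12r$. Lemma \ref{mlemma} provides an involution $\sigma$, contained in a circle of isometries, such that $F:=M^\sigma$ is connected of codimension $c$ with $0<3c\leq n$. Proposition \ref{count} and the universal coefficient theorem give
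$$H^c(F;\Q)=0.$$

Since $M$ is orientable and of even dimension, it is simply connected by Synge's theorem \cite{Sy}. By Theorem \ref{wilking} so is $F$. Hence we may orient $F$ and its normal bundle $\nu$ compatibly with $M$.

The self-intersection $Z=F\circ F$ is the zero set of a transversal section of $\nu$. Its class in $H_*(F;\Q)$ is dual to the Euler class $e(\nu)\in H^c(F;\Q)$ and is therefore zero. Its rational Pontrjagin classes are restrictions of classes on $F$, because $TZ\oplus\nu|_Z\cong TF|_Z$. So all Pontrjagin numbers of $Z$ vanish. Theorem \ref{hs} now gives $\Phi_0(M)=\Phi_0(Z)=0$, a contradiction.\proofend

\section{Proof of the main lemma}\label{proof of lemma}
We begin with three observations which do not depend on the rank of $T$. Let $G:=\{\sigma\in T\mid\sigma^2=1\}$. Every $\sigma\neq 1$ in $G$ lies in a circle subgroup. By Theorem \ref{hs}, $M^\sigma$ has a component $F_\sigma$ of codimension $c_\sigma\leq 4r$, and all dimensions and codimensions of its components are divisible by $4$. Put $F_1:=M$, $c_1:=0$ and
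$$K_p:=\{\sigma\in G\mid p\in F_\sigma\}\qquad\text{for }p\in M.$$

\begin{claim}\label{claim}
\begin{enumerate}
\item Every component of $M^\sigma$ other than $F_\sigma$ has dimension $\leq c_\sigma-4\leq 4r-4$.
\item $K_p$ is a subgroup of $G$.
\item If $\sigma\in K_p$ for all $p\in M^T$ then $M^\sigma=F_\sigma$.
\end{enumerate}
\end{claim}

\noindent
{\bf Proof:} 1. The dimension is less than $c_\sigma$ by Theorem \ref{frankel}, and both numbers are divisible by $4$.

2. If $\sigma,\tau\in K_p$ then $\sigma\tau$ fixes $p$ and acts trivially on $T_pF_\sigma\cap T_pF_\tau$. This space has dimension $\geq n-8r\geq 4r$, so $p\in F_{\sigma\tau}$ by the first part.

3. A component of $M^\sigma$ is $T$-invariant, and it is either a point or positively curved of even dimension. By Theorem \ref{berger} it contains a point of $M^T$, which by assumption lies in $F_\sigma$.\proofend

\noindent
Now let $T$ have rank $2r$ and let $p\in M^T$. The tangent space $T_pM$ is a sum of planes on which $T$ acts by rotations, and hence $G$ by signs. The representation is faithful, so the sign characters of suitable $2r$ planes form a basis of $\mathrm{Hom}(G,\pm1)$. Each element of the dual basis of $G$ acts trivially on $2r-1$ of these planes. Since $4r-2>4r-4$, it belongs to $K_p$ by the first part of the claim. By the second part $K_p=G$. This holds for all $p\in M^T$, so the third part gives $M^\sigma=F_\sigma$ for every $\sigma\in G$. This proves Lemma \ref{mlemma}, and with it Theorem \ref{main}.\proofend

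\section{Smaller symmetry rank}\label{smaller}
The rank of the torus entered the proof of Theorem \ref{main} only through Lemma \ref{mlemma}. Thus Theorem \ref{better} follows from the next proposition. Its proof averages Frankel's inequality over a group of involutions, a device which is also used in the containment lemma of Amann and Kennard (\cite{AK2}, Section 2).

\begin{proposition}\label{rank}
Lemma \ref{mlemma} holds for a torus $T$ of rank $r+1$.
\end{proposition}

\noindent
{\bf Proof:} We keep the notation of Section \ref{proof of lemma}. By Claim \ref{claim} it suffices to show that the subgroups $K_p$, $p\in M^T$, have non-trivial intersection.

We first find a point $x\in M$ with $K_x=G$. Choose $x$ such that $K:=K_x$ has maximal order, and let $N$ be the component of $M^K$ through $x$. Then $N\subset F_\sigma$ for all $\sigma\in K$. The trace of $\sigma\in K$ on $T_xM$ is $n-2c_\sigma\geq 4r$, and $\dim N$ is the average of these traces. So $\dim N\geq 4r$. For any $\tau\in G$ Theorem \ref{frankel} now gives a point $y\in N\cap F_\tau$. The group $K_y$ contains $K$ and $\tau$, so $\tau\in K$ by maximality. Hence $K_x=G$.

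Next let $p\in M^T$ with $K_p\neq G$. If $\sigma,\tau\in G\setminus K_p$, their $(-1)$-eigenspaces in $T_pM$ have codimension $\leq 4r-4$. The product $\sigma\tau$ acts trivially on the intersection of these spaces, which has dimension $>4r$. So $\sigma\tau\in K_p$. Thus $K_p$ is the kernel of a non-trivial character $\chi_p:G\to\{\pm1\}$.

Let $\theta_x$ and $\theta_p$ be the characters of the real $G$-representations $T_xM$ and $T_pM$. They agree on $K_p$. For $\sigma\notin K_p$ the first part of Claim \ref{claim} gives
$$\theta_p(\sigma)\leq 2(c_\sigma-4)-n=-\theta_x(\sigma)-8.$$
Therefore
$$\chi_p\cdot\theta_x\ \geq\ \theta_p+4\cdot(1-\chi_p)$$
on all of $G$. The average of $\theta_p$ over $G$ is non-negative and that of $\chi_p$ is zero. Hence $\chi_p$ occurs in $T_xM$ with multiplicity at least $4$.

If the $K_p$ had trivial intersection, some $r+1$ of the characters $\chi_p$ would form a basis of $\mathrm{Hom}(G,\pm1)$. Let $\sigma\in G$ be the element on which they all take the value $-1$. Its $(-1)$-eigenspace in $T_xM$ would have dimension $c_\sigma\geq 4(r+1)$, contradicting $c_\sigma\leq 4r$.\proofend

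\begin{remark}
{\rm The restrictions on codimensions in Theorem \ref{hs} do not force a connected fixed point manifold in rank $r$. Let a torus of rank $r$ act on the first $r$ homogeneous coordinates of $\HP^m$, $m\geq 3r$. Every involution $\sigma\neq 1$ then has fixed point manifold $\HP^{m-j}\sqcup\HP^{j-1}$ for some $1\leq j\leq r$.}
\end{remark}

\end{document}
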